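\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{{\sf T}}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\newtheorem{theor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}

\begin{center}
{\Large\bf Necessary and sufficient conditions for the\\[2mm]
transcritical bifurcation without parameters\\[2mm]
in memristive circuits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
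\end{center}

\begin{abstract}
A theorem of Riaza gives sufficient conditions for a transcritical bifurcation
without parameters (TBWP) in passive circuits with one memristor and a restricted
topology. We obtain conditions which are necessary and sufficient. In the passive
case they cover every topology and any number of memristors; reciprocity of the
resistors is needed only when the vanishing memristors close two or more
independent loops with capacitors and voltage sources. Without passivity we
characterize the bifurcation whenever the degree of the characteristic polynomial
falls short of its topological bound by at most one. This includes all index-one
circuits and solves the problem left open by Riaza. Explicit circuits show that
neither restriction can be dropped. The proofs rest on an invariant manifold
theorem for differential-algebraic equations (DAEs) which holds at singular
equilibria, where the circuit has no state-space model.
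\end{abstract}

\section{Introduction}

The charge of a memristor does not enter the equilibrium equations of a circuit, so
the equilibria of memristive circuits come in continuous families. Stability may
change along such a family while every circuit parameter stays fixed. The simplest
mechanism is the transcritical bifurcation without parameters (TBWP) of Fiedler,
Liebscher and Alexander \cite{FLA}, in which a real eigenvalue crosses the origin.

Riaza \cite[Theorem 4]{R} proved that a circuit with one memristor undergoes a TBWP
at a simple zero of the memristance, provided that the other devices are strictly
locally passive, the capacitance and inductance matrices are symmetric, and
\begin{itemize}
\item there are no VMC-loops and no ILC-cutsets;
\item there is exactly one VML-loop, and it contains the memristor and an inductor.
\end{itemize}
Here V, I, M, L, C stand for voltage sources, current sources, memristors, inductors
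and capacitors, and a VMC-loop is a loop with no devices of other types. For
non-passive circuits, \cite[Proposition 1]{R} gives a spanning tree condition for
the zero eigenvalue to be multiple, and the full characterization is posed there as
an open problem. Related work treats saddle-node bifurcations \cite{GR},
bifurcations without parameters in the flux-charge domain \cite{CF}, and tree
expansions and simple stationary bifurcations for implicit characteristics
\cite{R2}. To our knowledge, the theorem just recalled remains the most general
graph-theoretic criterion for the TBWP.

Our aim is an exact criterion. The main obstacle is that, once the topological
restrictions are lifted, the circuit equations need not define a flow. If the
memristor closes a loop with a capacitor, then the point where the memristance
vanishes is a singularity of the model, and the center manifold theorem does not
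apply to it. After describing the normal form in Section \ref{sec-ode}, we therefore
work with DAEs of arbitrary index in Section \ref{sec-dae}. Theorem \ref{th-dae}
reduces the problem to the existence of a slow manifold, and Theorem \ref{th-slow}
constructs one. For singularities of corank one, manifolds of this kind go back to
Beardmore and Laister \cite{BL}. We reach higher corank by writing the invariance
equation as a symmetric positive system in the sense of Friedrichs \cite{F}.

Passive circuits are characterized in Section \ref{sec-circ} (Theorem
\ref{th-passive}). For one memristor with a simple zero, a well-posed circuit
undergoes a TBWP if and only if the memristor lies on \emph{some} VML-loop and there
is no undamped resonance. VMC-loops turn out to be harmless, although a VMC-loop
through the memristor makes two eigenvalues become positive instead of one. We also
determine the graphs in which resonances occur never, exceptionally or always.

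Section \ref{sec-non} drops passivity (Theorem \ref{th-non}). One might hope that
the resulting criterion holds for every circuit. We show that it does not, and that
the range in which we prove it is optimal. Section \ref{sec-con} closes the paper.

\section{The TBWP for explicit ODEs}
\label{sec-ode}

Along an $e$-dimensional set of equilibria, the normal form of the TBWP is
\begin{equation}\label{nf}
x'=y,\qquad y'=xy,\qquad u'=0\qquad (x,y\in\R,\ u\in\R^{e-1}).
\end{equation}
Two vector fields $\xi,\xi_0$ are \emph{orbitally $C^1$-equivalent} at the origin if
$\Phi'\xi=\varrho\cdot(\xi_0\circ\Phi)$ for a local $C^1$ diffeomorphism $\Phi$ fixing the
origin and a continuous function $\varrho>0$. Sufficiency in the next statement is
due to \cite{FLA} for $e=1$; the method of proof and the case $e>1$ come from
Liebscher \cite{L}. We include a proof because we need the converse, with $C^2$ data.

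\begin{theor}\label{th-ode}
Let $\xi=(\xi_1,\xi_2)$ be a $C^2$ vector field in the variables
$(p,s)\in\R^e\times\R$, with $\xi(p,0)=0$. Put $\mu(p)=\partial_s\xi_2(p,0)$ and
$d=\partial_s\xi_1(0,0)$. Then $\xi$ is orbitally $C^1$-equivalent to \eqref{nf} at
the origin if and only if $\mu(0)=0$ and $\mu'(0)d\neq0$.
\end{theor}

\begin{proof}
1. Let $\Phi$ be an equivalence with the field $\xi_0$ of \eqref{nf}. Since
$\xi(p,0)=0$, differentiation gives $\Phi'\xi'=\varrho\,\xi_0'(\Phi)\Phi'$ at $(p,0)$.
Taking traces, $\mu(p)=\varrho(p,0)\,x(p,0)$, where $x$ is the first component of
$\Phi$. So $\mu(0)=0$. Comparing images at the origin, $\Phi'(0)(d,0)$ is a non-zero
multiple of $\partial_x$. So $\mu'(0)d\ne0$.

2. Conversely, write $\xi=sX$ with $X=(X_1,X_2)$ of class $C^1$. Then $X(0)=(d,0)$,
and the derivative of $X_2$ along $X$ at the origin is $\mu'(0)d$. We may assume it
positive, replacing $s$ by $-s$ if necessary. The hypersurface $X_2=0$ is
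transversal to $X$, and $ds$, $dX_2$ are independent at the origin. Choose
coordinates $(c,u)$ on this hypersurface with $c=s$ there, and extend them to
flow-box coordinates $(t,c,u)$ for $X$.

The function $G=s-c$ has $G_t=X_2\in C^1$ and $G_{tt}>0$, with $G=G_t=0$ at $t=0$.
Put $x=\sgn(t)\sqrt{2G}$. As $t\to0$ we have, locally uniformly,
\[
x_t=\frac{G_t}{x}\to\sqrt{G_{tt}(0,c,u)},\qquad
\partial_{(c,u)}x=\frac1x\int_0^t\partial_{(c,u)}G_t\,dt\to0 .
\]
Hence $x$ is $C^1$ with $x_t>0$. In the coordinates $x$, $y=s=c+x^2/2$, $u$, we get
$\xi=x_t\,(y,xy,0)$.
\end{proof}

\section{TBWP in differential-algebraic equations}
\label{sec-dae}

\subsection{The bifurcation conditions}

Consider a DAE with $C^2$ coefficients
\begin{equation}\label{dae}
E(x)x'=F(x),\qquad x\in\R^N,
\end{equation}
where $F$ vanishes on the subspace $\cE=\R^e\times\{0\}$ near the origin. We identify
$p\in\R^e$ with $(p,0)\in\cE$. The first $e$ columns of $F'(p)$ vanish, so
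\[
\det(\lambda E(p)-F'(p))=\lambda^eP(\lambda,p)
\]
with $P$ polynomial in $\lambda$. The pencil is \emph{regular} if
$P(\cdot,0)\not\equiv0$.

By an \emph{invariant manifold} of dimension $m$ we mean a $C^2$ embedding $\Psi$ of
a neighborhood of $0\in\R^e\times\R^{m-e}$ into $\R^N$, together with a $C^2$ vector
field $\xi$ on that neighborhood, such that
\begin{equation}\label{inv}
E(\Psi)\,\Psi'\xi=F(\Psi),\qquad \Psi(p,0)=p,\qquad \xi(p,0)=0 .
\end{equation}
It is a \emph{slow manifold} if the pencil is regular and $m=e+\deg P(\cdot,0)$.

\begin{defin}\label{def}
The DAE \eqref{dae} undergoes a \emph{TBWP} along $\cE$ at the origin if it has an
invariant manifold of dimension $e+1$ whose vector field is orbitally
$C^1$-equivalent to \eqref{nf}, and
\begin{itemize}
\item[(A)] $P(\cdot,0)$ has a simple root at $0$ and no other root on the imaginary axis.
\end{itemize}
\end{defin}

Condition (A) says that the manifold accounts for all the critical eigenvalues, so
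that it is a center manifold. For $e=1$ and index one, this is the situation
established in \cite[Theorems 3 and 4]{R}.

Note that $P(\lambda,0)$ is the determinant formed by the first $e$ columns of $E(0)$
and the last $N-e$ columns of $\lambda E(0)-F'(0)$. If $0$ is a simple root, the
first $e$ columns are independent and the matrix has corank one at $\lambda=0$.
Therefore
\begin{equation}\label{drift}
F'(0)\hat x=E(0)d,\qquad \hat x\notin\cE,\quad d\in\cE,
\end{equation}
has a solution, which is unique up to scaling and up to adding elements of $\cE$ to
$\hat x$. We call $d$ the \emph{drift}. The second bifurcation condition is
\begin{itemize}
\item[(B)] $P_p(0,0)\,d\neq0$.
\end{itemize}

\begin{theor}[TBWP in DAEs of any index]\label{th-dae}
A TBWP implies \textup{(A)} and \textup{(B)}. The converse holds if \eqref{dae} has
a slow manifold.
\end{theor}

\begin{proof}
1. Suppose that the pencil is regular, and let $(\Psi,\xi)$ be an invariant manifold.
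Differentiating \eqref{inv} at $(p,0)$ gives
\begin{equation}\label{inter}
(\lambda E-F')\Psi'=E\Psi'(\lambda I-\xi').
\end{equation}
At $p=0$ the left side is injective for some $\lambda$. So $E\Psi'$ is injective for
$p=0$, and hence for small $p$. In bases extending the columns of $\Psi'$ and of
$E\Psi'$, the pencil is block triangular. Thus $\det(\lambda I-\xi'(p,0))$ divides
$\lambda^eP(\lambda,p)$.

2. Suppose now that $0$ is a simple root of $P(\cdot,0)$, that $m=e+1$, and that
$\mu(0)=0$, in the notation of Theorem \ref{th-ode}. By step 1, $P(\mu(p),p)=0$, so
$\mu'(0)=-P_p(0,0)/P_\lambda(0,0)$. By \eqref{inter}, the vectors $\hat x=\Psi_s(0)$
and $d=\partial_s\xi_1(0)$ solve \eqref{drift}. Theorem \ref{th-ode} then shows that
$\xi$ is equivalent to \eqref{nf} if and only if (B) holds. In particular (B) is
necessary.

3. On a slow manifold, step 1 shows that the characteristic polynomial of $\xi'(0)$
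is a constant multiple of $\lambda^eP(\lambda,0)$. Under (A), the center manifold
theorem \cite{C} gives a locally invariant $C^2$ graph over the $(e+1)$-dimensional
center subspace, containing all nearby equilibria. Step 2 applies to it.
\end{proof}

\subsection{Slow manifolds at singular equilibria}

Let the DAE now be semiexplicit,
\begin{equation}\label{semi}
y'=h(y,z),\qquad 0=g(y,z),\qquad y\in\R^r,
\end{equation}
with $g_z$ square and $(h,g)$ vanishing on a linear subspace $\cE$. If the pencil at
the origin is regular, its \emph{defect} is
$\delta=r-\deg\det(\lambda E-F'(0))$. Smooth means $C^\infty$, and positive definite
matrices need not be symmetric.

\begin{theor}[Slow manifolds]\label{th-slow}
Let $h,g$ be smooth and let the pencil be regular. Then \eqref{semi} has a slow
manifold in each of the following cases:
\begin{itemize}
\item[(a)] $\delta\le1$;
\item[(b)] $g_z$ is symmetric near the origin, and the quadratic form
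$w^\tr g_y(0)h_z(0)w$ is definite on $\ker g_z(0)$.
\end{itemize}
If $\delta=0$, it is enough that $h,g$ be $C^2$.
\end{theor}

We need a local existence result for symmetric positive systems. Results of this
type are due to Friedrichs \cite{F}, Moser \cite{M} and Kato \cite{K}; the proof
below follows Kato's coercivity method.

\begin{lema}\label{lem-sym}
Let $A_1,\dots,A_r$ be smooth symmetric $\nu\times\nu$ matrix functions of
$(y,w)\in\R^r\times\R^\nu$, with $A_j(0)=0$ and $A_j'(0)=0$. Let $b(y,w)\in\R^\nu$ be
smooth, with $b(0)=0$ and $J=b_w(0)$ positive definite. Then
\[
\sum_jA_j(y,\psi)\,\partial_j\psi+b(y,\psi)=0,\qquad\psi(0)=0,
\]
has a $C^3$ solution $\psi(y)$ near the origin.
\end{lema}

\begin{proof}
After adding the linear function $J^{-1}b_y(0)y$ to the unknown, we may assume that
$b=Jw+b_2$, where $b_2$ vanishes to second order. Put
$\psi(y)=\varepsilon u(y/\varepsilon)$. Let $\chi(y)$ be a cutoff supported in the
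unit ball and equal to $1$ near $0$. It suffices to solve, on the torus
$(\R/2\pi\mathbb Z)^r$ and with $u(0)=0$,
\[
\mathcal A(u):=Ju+\sum_jA_j^\varepsilon(y,u)\,\partial_ju+b^\varepsilon(y,u)=0,
\]
where $A_j^\varepsilon=\varepsilon^{-1}\chi(y)A_j(\varepsilon y,\varepsilon u)$ and
$b^\varepsilon=\varepsilon^{-1}\chi(y)b_2(\varepsilon y,\varepsilon u)$. For bounded
$u$, these coefficients and each of their derivatives are $O(\varepsilon)$.

Fix an integer $m>r/2+3$, and let $u$ be a trigonometric polynomial with
$\|u\|_{H^m}\le1$. By the usual calculus inequalities \cite[Section 2.1]{Ma}, the
compositions $A_j^\varepsilon(\cdot,u)$ and $b^\varepsilon(\cdot,u)$ are $O(\varepsilon)$
in $H^m$, and
\[
\|\partial^\alpha(Av)-A\,\partial^\alpha v\|_{L^2}
\le \mathrm{const}\,\|A\|_{H^m}\|v\|_{H^{m-1}}\qquad(|\alpha|\le m).
\]
For symmetric $A$ we also have
$\langle A\,\partial_j\partial^\alpha u,\partial^\alpha u\rangle_{L^2}
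=-\frac12\langle(\partial_jA)\partial^\alpha u,\partial^\alpha u\rangle_{L^2}$. Hence
\[
\langle\mathcal A(u),u\rangle_{H^m}\ge c_1\|u\|_{H^m}^2-c_2\varepsilon,
\]
with $c_1,c_2>0$ independent of $u$ and $\varepsilon$. Fix $\varepsilon$ so small
that this is positive on the unit sphere. By Brouwer's theorem, for each $N$ there
is a trigonometric polynomial $u_N$ of degree at most $N$ in the unit ball such that
the Fourier coefficients of $\mathcal A(u_N)$ up to degree $N$ vanish. A subsequence
converges in $C^3$ to a solution $u$ in the unit ball.

At $y=0$ the coefficients $A_j^\varepsilon$, $b^\varepsilon$ are
$O(\varepsilon|u|^2)$. So $|Ju(0)|=O(\varepsilon|u(0)|)$, and $u(0)=0$ if
$\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-slow}]
1. Let $\nu=\cork g_z(0)$. Constant linear changes give $z=(z_1,w)$ and $g=(g_1,g_2)$,
with $w\in\R^\nu$ and $g_z(0)$ block diagonal, its first block invertible and its
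second block zero. In case (b) we use the same orthogonal change for $z$ and $g$.
Solving $g_1=0$ for $z_1$ leaves
\[
y'=f(y,w),\qquad 0=G(y,w),\qquad G_w(0)=0 .
\]
Put $J=G_y(0)f_w(0)=(g_2)_y(0)h_w(0)$. This is the matrix of the pairing
$\check w^\tr g_y(0)h_z(0)w$ between $\ker g_z(0)^\tr$ and $\ker g_z(0)$. By Schur's
formula, the determinant of the pencil is a non-zero constant times
\[
\det(\lambda I-f_y)\,\det\!\big(G_y(\lambda I-f_y)^{-1}f_w\big)
=\lambda^{r-\nu}\det J+\text{lower order terms}.
\]
Therefore
\begin{equation}\label{defect}
\delta\ge\nu,\quad\text{with equality if and only if $J$ is invertible.}
\end{equation}

2. If $\nu=0$, then $g=0$ is itself a slow manifold. Otherwise, in case (a) we have
$\nu=\delta=1$ and $J\neq0$. In case (b), $G_w$ is a Schur complement of a symmetric
matrix. In both cases, after changing the sign of $G$ if necessary, $G_w$ is
symmetric near the origin, $J$ is positive definite and $\delta=\nu$.

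3. Apply Lemma \ref{lem-sym} with $A_j=f_jG_w$ and $b=G_yf$. It gives $\psi$ such that
\begin{equation}\label{first}
(G_y+G_w\psi')\,f=0\qquad\text{at }(y,\psi(y)).
\end{equation}
Thus $G(y,\psi(y))$ is a first integral of $y'=f(y,\psi(y))$. Its derivative at the
origin is $G_y(0)$, which has rank $\nu$. Its zero set is therefore a $C^3$ manifold
of dimension $r-\delta$, filled with solutions of \eqref{semi}.

4. It remains to see that this manifold contains every equilibrium $(y_0,w_0)$ near
the origin. Since $f(y_0,w_0)=0$, we have
$f(y_0,\psi(y_0))=\bar f_w\,(\psi(y_0)-w_0)$, where $\bar f_w$ is an average of $f_w$.
The matrix $(G_y+G_w\psi')\bar f_w$ is close to $J$, so \eqref{first} forces
$\psi(y_0)=w_0$. A $C^3$ chart adapted to $\cE$ now gives \eqref{inv}.
\end{proof}

\section{TBWP in memristive circuits}
\label{sec-circ}

We use the branch model of \cite{R}, for a connected circuit with $k\ge1$ memristors:
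\begin{equation}\label{circ}
\begin{gathered}
q'=i_m,\qquad C(v_c)v_c'=i_c,\qquad L(i_l)i_l'=v_l,\\
v_m=M(q)i_m,\quad v_r=\gamma(i_r),\quad v_u=V,\quad i_j=I,\quad Qi=0,\quad Bv=0 .
\end{gathered}
\end{equation}
The subscripts $m,c,l,r,u,j$ select the memristors, capacitors, inductors, resistors,
voltage sources and current sources. The sources are constant and
$M(q)=\diag(M_1(q_1),\dots,M_k(q_k))$. Coupling is allowed within $C$, $L$ and
$\gamma$. We call the elements of $\ker Q$ \emph{cycles} and those of $\ker B$
\emph{cuts}. A VL-cycle is a cycle supported on voltage sources and inductors, and so
on. The graph-theoretic facts we use are collected in the Appendix.

Fix an equilibrium $x^*=(q^*,i^*,v^*)$ and write $C=C(v_c^*)$, $L=L(i_l^*)$,
$R=\gamma'(i_r^*)$. Put
\[
\cN_0=\{\text{VL-cycles}\}\times\{\text{IC-cuts}\},\qquad n_0=\dim\cN_0 .
\]
Every point of $\cE=x^*+(\R^k\times\cN_0)$ is an equilibrium, and a TBWP at $x^*$
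always means a TBWP along $\cE$. In the setting of \cite{R}, $\cN_0=\{0\}$ and $\cE$ is
a line.

At a point of $\cE$, the determinant of the pencil is a non-zero constant times
$\lambda^k\det K(\lambda)$. Here $K(\lambda)$ is the linear map on $\ker Q\times\ker B$
given by
\[
K(\lambda)(i,v)=\big(v_m-M(q)i_m,\ v_r-Ri_r,\ v_l-\lambda Li_l,\
i_c-\lambda Cv_c,\ v_u,\ i_j\big),
\]
with $C$ and $L$ evaluated at that point. The degree of $\det K$ is at most the
\emph{order of complexity} \cite{B}
\[
n=\#\{\text{capacitors and inductors}\}-\dim\{\text{VC-cycles}\}-\dim\{\text{IL-cuts}\}.
\]
If the pencil at $x^*$ is regular, the \emph{defect} of the circuit is
$\delta=n-\deg\det K$. The maps $M,C,L,\gamma$ are assumed smooth. When $\delta=0$,
as in \cite{R}, class $C^2$ is enough.

Let M$_0$ denote the memristors with $M_\alpha(q^*_\alpha)=0$, and put
\[
\nu=\dim\{\text{VM$_0$C-cycles}\}-\dim\{\text{VC-cycles}\}.
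\]
A \emph{resonance} is a non-zero pair formed by a VM$_0$LC-cycle $i$ and an ILC-cut $v$
such that
\begin{equation}\label{res}
i_c=\omega Cv_c,\qquad v_l=-\omega Li_l\qquad\text{for some }\omega>0 .
\end{equation}

\begin{theor}[TBWP in passive circuits]\label{th-passive}
Let $C,L,R$ be positive definite, with $C$ and $L$ symmetric, and let
$M_\alpha(q_\alpha^*)\ge0$ for all $\alpha$. If $\nu\ge2$, assume also that $\gamma'$
is symmetric near $i_r^*$. Then the circuit undergoes a TBWP at $x^*$ if and only if
the following conditions hold.
\begin{enumerate}
\item There are no VM$_0$-loops and no I-cutsets.
\item $\dim\{\text{VM$_0$L-cycles}\}=\dim\{\text{VL-cycles}\}+1$.
\item $\sum_\alpha\sigma_\alpha M_\alpha'(q^*_\alpha)\neq0$, where
$\sigma_\alpha\in\{0,\pm1\}$ are the memristor entries of a VM$_0$L-loop which
contains a memristor.
\item There is no resonance.
\end{enumerate}
In that case $\delta=\nu$, and all non-zero eigenvalues have negative real part at
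every equilibrium $(q,i^*,v^*)$ where all memristances are positive.
\end{theor}

Condition 1 only says that the pencil is regular. Condition 2 makes $\sigma$ unique
up to sign. With one memristor we have $\nu\le1$, so no symmetry of $\gamma'$ is needed.

\begin{coro}[One memristor]\label{cor-one}
Let $k=1$ and $M(q^*)=0$, with $C,L,R$ as in Theorem \ref{th-passive}. A TBWP occurs
at $x^*$ if and only if there are no VM-loops, I-cutsets or resonances, the memristor
lies on some VML-loop, and $M'(q^*)\ne0$.

In that case, consider the equilibria $(q,i^*,v^*)$ near $x^*$ with $M(q)<0$. They have
two positive eigenvalues if the memristor lies on a VMC-loop, and one otherwise.
Their other non-zero eigenvalues have negative real part.
\end{coro}

Condition 4 is the only one which involves the values of $C$ and $L$. The next result
describes its dependence on the graph. For related results on imaginary eigenvalues,
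see Riaza and Tischendorf \cite{RT,RT2}. Let $\mathcal G'$ be the graph obtained by
contracting the V- and M$_0$-branches and deleting the I-branches. Capacitors and
inductors are called \emph{reactive}.

\begin{propo}\label{prop-res}
Assume condition 1, and let $C,L$ range over all symmetric positive definite
matrices. If $i_c^\tr v_c=0$ for every VM$_0$LC-loop $i$ and every ILC-cutset $v$, then
there is never a resonance. Otherwise:
\begin{itemize}
\item[(a)] if some loop of $\mathcal G'$ has both reactive and non-reactive branches,
resonances occur for a non-empty set of pairs $(C,L)$ of measure zero;
\item[(b)] if there is no such loop, they occur for all $(C,L)$.
\end{itemize}
\end{propo}

We first prove two lemmas which do not use passivity. The first relies on the
classical normal tree reduction \cite{B,B2}.

\begin{lema}\label{lem-tree}
If the pencil at $x^*$ is regular, then \eqref{circ} reduces to a semiexplicit DAE of
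defect $\delta$, and a slow manifold of this DAE gives one of \eqref{circ}. In
particular, the circuit has a slow manifold if $\delta\le1$.
\end{lema}

\begin{proof}
A V-loop or an I-cutset would give an element of $\ker K(\lambda)$ for all $\lambda$,
so there are none. Measure currents and voltages from their values at $x^*$, contract
the voltage sources and delete the current sources. The variables $i_u,v_j$ are linear
functions of the remaining ones.

Choose a normal tree. Let the subscript $\rho$ select memristors and resistors
together. Let $a$ be the capacitor voltages in the tree, and let $b$ and $z$ be the
inductor currents and the $\rho$-currents in the cotree. Kirchhoff's laws give
$v_c=Sa$, $i_l=Tb$ and $i_\rho=Uz+U_1b$, with $S,T,U$ of full column rank. For
suitable constant matrices $H,H_1$, the remaining equations are
\begin{equation}\label{red}
\begin{aligned}
q'&=i_m, & S^\tr C(v_c)S\,a'&=-Hz-H_1b,\\
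0&=U^\tr v_\rho-H^\tr a,\qquad & T^\tr L(i_l)T\,b'&=H_1^\tr a-U_1^\tr v_\rho,
\end{aligned}
\end{equation}
where $v_\rho$ is expressed through $q$ and $i_\rho$ by the device characteristics.
The eliminated variables are recovered from $i_c=C(v_c)Sa'$ and $v_l=L(i_l)Tb'$.

Put $y=(q,a,b)\in\R^{k+n}$. If $S^\tr CS$ and $T^\tr LT$ are invertible, solving for
$a',b'$ gives the form \eqref{semi}. Otherwise we obtain that form by adding $a',b'$ to
the algebraic variables. Applied to the linearization, these eliminations change the
determinant of the pencil only by a non-zero constant. So the defect is $\delta$.
Finally, a slow manifold of the reduced DAE is immersed in $y$-space, since $E\Psi'$ is
injective. As $y$ consists of circuit variables, it lifts to a slow manifold of
\eqref{circ}.
\end{proof}

When $S^\tr CS$ and $T^\tr LT$ are invertible, put $D=\diag(M(q),\gamma'(i_r))$. Then
\eqref{red} gives $g_z=U^\tr DU$ and, because $i_m^*=0$,
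\begin{equation}\label{form}
g_yh_z=H^\tr(S^\tr CS)^{-1}H-U^\tr DU_1(T^\tr LT)^{-1}U_1^\tr DU\qquad\text{at }x^* .
\end{equation}

Next we express (A) and (B) through the linearized DC circuit. Let $\cN=\ker K(0)$ at
$x^*$, and let $\check\cN$ be the same space with $R^\tr$ in place of $R$. Both contain
$\cN_0$. For $\check\eta=(\check\imath,\check v)$ and $\eta=(i,v)$ define
\[
W(\check\eta,\eta)=\check\imath_l^{\,\tr}Li_l-\check v_c^\tr Cv_c .
\]

\begin{lema}\label{lem-dc}
We have $\dim\check\cN=\dim\cN$. Suppose that $W$ is non-degenerate on
$\cN_0\times\cN_0$. Then $0$ is a simple root of $P$ at $x^*$ if and only if
$\dim\cN=n_0+1$ and $W$ is non-degenerate on $\check\cN\times\cN$. In that case, take
$(\hat\imath,\hat v)\in\cN\setminus\cN_0$ and
$(\check\imath,\check v)\in\check\cN\setminus\cN_0$. Then $P_p$ is a non-zero multiple of
$\sum_\alpha M_\alpha'(q_\alpha^*)\,\check\imath_\alpha\hat\imath_\alpha\,dq_\alpha$ at
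$(0,x^*)$, and \textup{(B)} is equivalent to
\begin{equation}\label{cubic}
\sum_{\alpha=1}^kM_\alpha'(q^*_\alpha)\,\check\imath_\alpha\,\hat\imath_\alpha^{\,2}\neq0 .
\end{equation}
\end{lema}

\begin{proof}
For $\check\eta\in\check\cN$, let $\ell_{\check\eta}$ be the row vector
$(\check\imath_m,\check\imath_r,\check\imath_l,-\check v_c,\check\imath_u,-\check v_j)$.
The orthogonality relations $\check\imath^{\,\tr}v=\check v^\tr i=0$ give, at any point
of $\cE$,
\begin{equation}\label{tell}
\ell_{\check\eta}K(\lambda)\eta=-\lambda W(\check\eta,\eta)
-\check\imath_m^{\,\tr}\big(M(q)-M(q^*)\big)i_m ,
\end{equation}
with $W$ evaluated at that point. So $\check\eta\mapsto\ell_{\check\eta}$ embeds
$\check\cN$ in the left kernel of $K(0)$ at $x^*$. Exchanging $R$ and $R^\tr$ shows that
the dimensions agree, and hence the embedding is onto.

Choose a basis of the domain of $K$ which starts with a basis of $\cN_0$, and
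coordinates in the target which start with the corresponding $\ell_{\check\eta}$.
Elements of $\cN_0$ have no memristor currents, so along $\cE$
\[
K(\lambda)=\begin{pmatrix}-\lambda W_0&-\lambda X\\-\lambda Y&\bar K(q)-\lambda Z\end{pmatrix},
\]
where $W_0$ is the matrix of $W$ on $\cN_0$. Up to a non-zero constant,
\[
P=\det W_0\cdot\det\!\big(\bar K(q)-\lambda(Z-YW_0^{-1}X)\big).
\]
A simple root at $0$ requires $\cork\bar K(q^*)=1$, that is, $\dim\cN=n_0+1$. Assume
this, and let $\bar\ell$ and $\bar\eta$ span the left and right kernels of $\bar K(q^*)$.
By Jacobi's formula, $P_\lambda(0,x^*)$ is a non-zero multiple of
$\bar\ell\,(Z-YW_0^{-1}X)\,\bar\eta$. By \eqref{tell}, this number is the Schur
complement of $W_0$ in the matrix of $W$ on $\check\cN\times\cN$. This proves the
criterion for a simple root.

Likewise $P_p(0,x^*)$ is a non-zero multiple of $\bar\ell\,d\bar K\,\bar\eta$, which
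\eqref{tell} evaluates as stated. Finally,
$F'(x^*)(0,\hat\imath,\hat v)=E(x^*)(\hat\imath_m,0,0)$. So the drift is
$(\hat\imath_m,0,0)$, and (B) becomes \eqref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-passive}]
1. Let $(i,v)$ be a complex vector in $\ker K(\lambda)$ at $(q,i^*,v^*)$, and let
$\dagger$ denote the conjugate transpose. The real part of $i^\dagger v=0$ is
\begin{equation}\label{energy}
(\re\lambda)\big(i_l^\dagger Li_l+v_c^\dagger Cv_c\big)+\re(i_r^\dagger Ri_r)
+i_m^\dagger M(q)i_m=0 .
\end{equation}
Take $q=q^*$ and $\re\lambda\ge0$. Then the resistors and the memristors outside M$_0$
carry no current, and $v_r=0$, $v_m=0$. So $i$ is a VM$_0$LC-cycle and $v$ is an ILC-cut.

2. If $\re\lambda>0$, then also $i_l=0$ and $v_c=0$. Hence $\ker K(\lambda)$ is the
product of the VM$_0$-cycles and the I-cuts. These lie in the kernel for every
$\lambda$. So the pencil is regular exactly under condition 1, which we assume from
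now on, and then no eigenvalue has positive real part.

If $\lambda=\ii\omega$ with $\omega>0$, then $(i,\ii v)$ solves the real system
\eqref{res}, and conversely. So condition 4 says that there are no non-zero
eigenvalues on the imaginary axis.

3. For $\lambda=0$, step 1 gives
$\cN=\check\cN=\{\text{VM$_0$L-cycles}\}\times\{\text{IC-cuts}\}$. The two factors are
$W$-orthogonal. By condition 1, $W$ is positive definite on the first and negative
definite on the second. It is therefore non-degenerate on both $\cN$ and $\cN_0$. By
Lemma \ref{lem-dc}, the root $0$ of $P$ is simple exactly under condition 2. We may then
take $\hat\imath=\check\imath$ to be the loop in condition 3. Since
$\sigma_\alpha^3=\sigma_\alpha$, that condition is \eqref{cubic}. Thus conditions 1--4
are equivalent to (A) and (B).

4. By Theorem \ref{th-dae}, we now need only a slow manifold. At $x^*$, both
$g_z=U^\tr DU$ and its transpose have the kernel
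$\{w:\ Uw\text{ is supported on M$_0$}\}$. This space is isomorphic to the quotient of
the VM$_0$C-cycles by the VC-cycles, so its dimension is $\nu$. On it $DUw=0$, and
\eqref{form} gives
\[
w^\tr g_yh_zw=(Hw)^\tr(S^\tr CS)^{-1}Hw .
\]
Consider the cycle whose cotree entries are $z=w$ and zero elsewhere. If $Hw=0$, it is
supported on M$_0$, so $w=0$ by condition 1. The form is therefore positive definite,
and $\delta=\nu$ by \eqref{defect}. Theorem \ref{th-slow} applies, through (a) if
$\nu\le1$ and through (b) if $\nu\ge2$.

5. Suppose that conditions 1--4 hold and that all $M_\alpha(q_\alpha)>0$. For
$\re\lambda\ge0$, \eqref{energy} shows that any element of $\ker K(\lambda)$ has
$i_m=0$. It then lies in $\ker K(\lambda)$ at $q^*$ too. By step 2, it vanishes unless
$\lambda=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-one}]
The criterion is Theorem \ref{th-passive} for $k=1$. Here $\nu=1$ if the memristor lies
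on a VMC-loop, and $\nu=0$ otherwise. At $(q,i^*,v^*)$ we have
$\det K=\Delta_0(\lambda)+M(q)\Delta_1(\lambda)$, with $\deg\Delta_0=n-\nu$. For
$M(q)>0$ the degree is $n$, by step 4 above with M$_0$ empty.

As $q\to q^*$, exactly $n-\nu$ roots tend to those of $\Delta_0$. Of these, $n_0$ stay
at zero, one is real and changes sign at $q^*$ by (B), and the others have negative
real part. If $\nu=1$, the remaining root is real and asymptotic to a non-zero
constant times $1/M(q)$, so it changes sign as well. The roots which change sign are
negative for $M(q)>0$, and hence positive for $M(q)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-res}]
1. By condition 1, the VM$_0$LC-cycles and the ILC-cuts are identified with the spaces
$\cX$ and $\cY$ of cycles and cuts of $\mathcal G'$ supported on the reactive branches.
These are orthogonal subspaces of $\R^{n_1}$, where $n_1$ is the number of reactive
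branches. On $\cX\times\cY$ put $\beta(i,v)=i_c^\tr v_c=-i_l^\tr v_l$. A resonance satisfies
\[
\beta(i,v)=\omega\,v_c^\tr Cv_c=\omega\,i_l^\tr Li_l .
\]
It is non-zero, so $v_c\ne0$, $i_l\ne0$ and $\beta(i,v)>0$. This proves the first claim.

2. Suppose that $\beta(i,v)>0$ for some pair. Whenever $x^\tr y>0$, the symmetric
positive definite matrix $I-xx^\tr/|x|^2+yy^\tr/(x^\tr y)$ maps $x$ to $y$. So
\eqref{res} holds with $\omega=1$ for suitable $C$ and $L$.

3. The space $\cY^\perp\subseteq\R^{n_1}$ consists of the reactive parts of all cycles of
$\mathcal G'$. No non-zero cycle is supported on a proper subset of a loop. Hence
$\cX\ne\cY^\perp$ in case (a), and $\cX=\cY^\perp$ in case (b).

4. In case (a), fix $\omega$ and a unit vector $(i,v)$ with $v_c\ne0$ and $i_l\ne0$. Then
\eqref{res} imposes $n_1$ independent affine conditions on $(C,L)$. The triples
$(\omega,i,v)$ form a set of dimension $\dim\cX+\dim\cY<n_1$. So the resonant pairs
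$(C,L)$ form a semialgebraic set of positive codimension.

5. In case (b), note that $\beta$ depends only on $i_l$ and $v_c$. Let $(i,v)$ maximize
it subject to $i_l^\tr Li_l=v_c^\tr Cv_c=1$, and let $\omega>0$ be the maximum. Listing
capacitor entries first, the Lagrange conditions read
\[
(i_c-\omega Cv_c,\,0)\in\cY^\perp=\cX,\qquad(0,\,v_l+\omega Li_l)\in\cX^\perp=\cY .
\]
Subtracting these vectors from $i$ and $v$ gives a resonance.
\end{proof}

\noindent{\bf Remark.} The hypotheses of \cite[Theorem 4]{R} imply those of Corollary
\ref{cor-one}, with $n_0=\nu=0$. They exclude the parallel connection of a memristor, an
inductor and a capacitor, which Corollary \ref{cor-one} covers. For that circuit
$\det K=M+\lambda L+\lambda^2MLC$. One eigenvalue passes through zero while the other
passes through infinity, as in the singularity-induced bifurcation of \cite{VSZ}.

\section{Non-passive problems}
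\label{sec-non}

We now make no assumption of sign, symmetry or invertibility on the devices.

\begin{theor}[TBWP without passivity]\label{th-non}
Let the pencil of \eqref{circ} at $x^*$ be regular, with $\delta\le1$. Then a TBWP
occurs at $x^*$ if and only if \textup{(A)} and \textup{(B)} hold. If $W$ is
non-degenerate on $\cN_0$, in particular if there are no VL-loops and no IC-cutsets,
these conditions are equivalent to the following ones.
\begin{enumerate}
\item $\dim\cN=n_0+1$.
\item $W$ is non-degenerate on $\check\cN\times\cN$.
\item $\sum_\alpha M_\alpha'(q^*_\alpha)\,\check\imath_\alpha\hat\imath_\alpha^{\,2}\ne0$, with
$\hat\imath,\check\imath$ as in Lemma \ref{lem-dc}.
\item $\det K(\ii\omega)\neq0$ for all real $\omega\ne0$.
\end{enumerate}
The bound on $\delta$ is optimal. For every $\delta\ge2$ there are two circuits of defect
$\delta$ with one memristor which satisfy conditions 1--4 and have the same linearization
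at every point of $\cE$, but of which only one undergoes a TBWP.
\end{theor}

\begin{proof}
The criterion follows from Theorem \ref{th-dae} and Lemmas \ref{lem-tree} and
\ref{lem-dc}. The two circuits are constructed in Example 2 below.
\end{proof}

If $\cN_0=\{0\}$ and $R$ is symmetric, condition 2 says that the critical DC mode stores
different amounts of magnetic and electric energy.

For uncoupled devices the criterion can be read from spanning trees. Consider the trees
which contain all voltage sources and no current source. The weight of such a tree is the
product of the capacitances in the tree and of the inductances, resistances and
memristances in the cotree. Let $\tau_j(q)$ be the total weight of the trees for which the
tree capacitors and the cotree inductors number $j$ in all. Kirchhoff's theorem
(cf.\ \cite[Theorem 2]{R2}) states that $\det K$ is a non-zero constant times
$\sum_j\tau_j(q)\lambda^j$.

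\begin{coro}\label{cor-tree}
Consider an uncoupled circuit with one memristor and without VL-loops or IC-cutsets.
Suppose that $\tau_n(q^*)$ and $\tau_{n-1}(q^*)$ are not both zero. A TBWP occurs at
$x^*$ if and only if
\[
\tau_0(q^*)=0,\qquad\tau_0'(q^*)\ne0,\qquad\tau_1(q^*)\ne0,
\]
and $\sum_j\tau_j(q^*)\lambda^j$ has no non-zero root on the imaginary axis.
\end{coro}

\begin{proof}
Here $\delta\le1$, and $P$ is a constant multiple of $\sum_j\tau_j\lambda^j$. Since $R$ is
symmetric, we may take $\check\imath=\hat\imath$. Under (A), Lemma \ref{lem-dc} shows that
$\tau_0'(q^*)$ is a non-zero multiple of $M'(q^*)\hat\imath_m^{\,2}$. So it is non-zero
exactly when \eqref{cubic} holds.
\end{proof}

The hypotheses of \cite[Proposition 1]{R} give $\tau_n(q^*)\ne0$ and $\tau_0(q^*)=0$.
Corollary \ref{cor-tree} thus supplies the conditions which were missing there. For
reciprocal circuits with a single kind of reactive device the criterion is simpler, and
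the bound on $\delta$ disappears.

\begin{coro}\label{cor-rc}
Let the pencil at $x^*$ be regular and let $\gamma'$ be symmetric near $i_r^*$. Suppose
that there are no inductors and $C$ is symmetric positive definite, or that there are no
capacitors and $L$ is symmetric positive definite. Then a TBWP occurs at $x^*$ if and only
if conditions 1 and 3 of Theorem \ref{th-non} hold.
\end{coro}

\begin{proof}
Suppose that there are no inductors. An element of $\ker K(\lambda)$ with $v_c=0$ lies in
the kernel for every $\lambda$, so it is zero. Hence $W$ is definite on $\cN=\check\cN$.
The imaginary part of $i^\dagger v=0$ gives $(\imag\lambda)\,v_c^\dagger Cv_c=0$, so all
eigenvalues are real. Thus conditions 2 and 4 always hold.

If $g_zw=0$ and $Hw=0$, then $z=w$, $a=0$ defines an element of $\ker K(\lambda)$ for
every $\lambda$, so $w=0$. By \eqref{form}, Theorem \ref{th-slow}(b) applies, and we
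conclude by Theorem \ref{th-dae} and Lemma \ref{lem-dc}. If there are no capacitors,
replace $v_c$, $C$ and $Hw$ by $i_l$, $L$ and $U_1^\tr DUw$.
\end{proof}

The neural network of \cite[Section 5]{R} has no inductors, and its tree sum $\tau_0$ is
an affine function of $M$ with positive slope when the resistances are positive. If its
pencil is regular at the bifurcation value computed there, the network therefore
undergoes a TBWP exactly when $M'(q^*)\ne0$.

\subsection*{Three circuits without a TBWP}

In the following examples every memristance is $M(q)=q$, the equilibrium $x^*$ is the
origin, and the blocks described are joined at a single node. In each case $0$ is a
simple root of $P$, and $\hat x$ has a non-zero component $y$, where $y$ is an inductor
current. By step 2 of the proof of Theorem \ref{th-dae}, an invariant manifold carrying
the normal form \eqref{nf} must be a graph over $y$ and the memristor charges.

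The first two examples contain the subsystem $q'=y$, $y'=-qy$. It has the heteroclinic
solutions
\begin{equation}\label{het}
q=2\kappa\tanh\kappa t,\qquad y=2\kappa^2\sech^2\kappa t\qquad(\kappa>0).
\end{equation}
For small $\kappa$, such a graph would lift \eqref{het} to a solution of the circuit which
tends to $\cE$ as $t\to\pm\infty$.

\medskip
\noindent{\bf Example 1: a resonance.} A resonance violates (A). This example shows that
it can also destroy the invariant surface itself. Take a memristor--inductor loop with
current $y$, and an inductor--capacitor loop with current $i_1$ and capacitor voltage $v$.
Let
\[
C=1,\qquad L(y,i_1)=\begin{pmatrix}1&0\\y&1\end{pmatrix}.
\]
All requirements of Theorem \ref{th-passive} hold except condition 4. The variable
$w=v+\ii\,i_1$ satisfies $w'=-\ii w-\ii yy'$. If $w\to0$ at both ends of \eqref{het}, then
$\int_\R e^{\ii t}yy'\,dt=0$, and so $\int_\R e^{\ii t}y^2\,dt=0$. This is impossible: the
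Fourier transform of $\sech$ is positive, and hence so is that of $\sech^4$.

\medskip
\noindent{\bf Example 2: defect two.} Take a loop with the memristor, a unit inductor and
a resistor, carrying a current $y$. Take two loops with a unit inductor and a resistor
each, carrying currents $w_1,w_2$. Take two more resistors, each closed by a zero voltage
source, carrying currents $z_1,z_2$. Write $w=w_1+\ii w_2$ and $z=z_1+\ii z_2$, and couple
the five resistors by $\gamma(y,w,z)=(0,\,-z,\,yz-\ii(w-y))$. The equations are
\begin{equation}\label{ex2}
q'=y,\qquad y'=-qy,\qquad w'=z,\qquad yz=\ii(w-y).
\end{equation}
Here $n_0=0$, $n=3$, $P=\lambda+q$ up to a constant, and $d=1$. So $\delta=2$, and (A) and
(B) hold. Deleting the term $yz$ does not change the linearization at any point of $\cE$.
The circuit without that term has a TBWP, on the surface $w=y$, $z=-qy$.

Suppose that \eqref{ex2} has a TBWP too. Along the lift of \eqref{het}, the function
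$w-y$ tends to zero at both ends and satisfies $(w-y)'=\ii(w-y)/y-y'$. Put
\[
\Theta=\int_0^{\kappa t}\cosh^2\tau\,d\tau,\qquad Y(\Theta)=\sech^2\kappa t .
\]
The function $Y$ does not depend on $\kappa$, and $\int_0^tdt/y=\Theta/(2\kappa^3)$.
Variation of constants gives
\[
\int_\R Y'(\Theta)\,e^{-\ii\Theta/(2\kappa^3)}\,d\Theta=0\qquad\text{for all small }\kappa>0 .
\]
As $Y'$ is real and integrable, its Fourier transform has compact support. So $Y$ extends
to an entire function. Direct differentiation gives
\[
Y''=8Y^3-10Y^4,\qquad Y(0)=1,\qquad Y'(0)=0 .
\]
Then $\phi(t)=Y(\ii t)$ solves $\phi''=10\phi^4-8\phi^3$, $\phi(0)=1$, $\phi'(0)=0$ for all
real $t$. But this solution is real, stays in $[1,\infty)$ and satisfies
$\phi''\ge2\phi^4$, so it blows up in finite time. This is a contradiction.

To obtain any $\delta>2$, add copies of the system $w_3'=z_3$, $0=w_3$, realized in the
same way. Each copy raises $n$ by one and leaves $P$ unchanged up to a constant. This
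completes the proof of Theorem \ref{th-non}.

\medskip
\noindent{\bf Example 3: a passive non-reciprocal circuit.} We show that the symmetry
assumption for $\nu\ge2$ cannot be removed from Theorem \ref{th-passive}.

The first block is a loop with a unit inductor and two equally oriented memristors, of
charges $q_1,q_2$. These are shunted by resistors with voltages $u_1,u_2$. For $j=3,4$ there
is a further block: a loop with a unit capacitor of voltage $v_j$ and two memristors of
charges $a_j,b_j$, the second one shunted by a resistor with voltage $u_j$. Write
$u=u_3+\ii u_4$ and $v=v_3+\ii v_4$. Let the resistor currents be $u_1$, $u_2$, and the real
and imaginary parts of $(1+\ii)u+u_1-u_2$. The power
$u_1^2+u_2^2+|u|^2+u_3(u_1-u_2)$ is positive definite, and hence so is $R$. There is
exactly one ML-loop, and there are no M-loops or ILC-cutsets. So conditions 1--4 of Theorem
\ref{th-passive} hold, with $\nu=2$. Suppose that a TBWP occurs.

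1. The first block obeys the closed system
\[
(1+q_j)q_j'=y,\qquad u_j=q_jq_j'\quad(j=1,2),\qquad y'=-u_1-u_2 .
\]
Fix a small $\kappa>0$. There is a heteroclinic orbit with $q_1=q_2=q$ and
$y=\kappa^2-q^2$; choose the time so that $q(0)=0$. Along it $u_1=u_2$, so the other blocks
may rest at $v=u=0$, $a_3=a_4=a$, $b_3=b_4=b$. For small $b>0$ we choose
\[
a=-\re\zeta,\qquad\text{where }\ \zeta=\frac{b}{1+(1+\ii)b}.
\]
Linearize along this orbit. Let $\tilde v$ and $\tilde u$ be the variations of $v$ and $u$,
and $f$ that of $u_1-u_2$. Then $\tilde u=b\,(\tilde v'-(1+\ii)\tilde u-f)$ and
$\tilde v+a\tilde v'+\tilde u=0$. Eliminating $\tilde u$,
\begin{equation}\label{ex3}
\tilde v+\ii(\imag\zeta)\,\tilde v'=\zeta f .
\end{equation}

2. Since $\imag\zeta\ne0$, the circuit reduces to an ODE near the closure of the orbit.
At the initial equilibrium, the non-zero eigenvalues are $\pm\ii/\imag\zeta$ and one
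positive number. The latter must be the eigenvalue $\mu$ of the field $\xi$ on the invariant
manifold. So the manifold contains the one-dimensional local unstable manifold of this
equilibrium, and therefore the whole orbit.

3. Along the orbit, $\xi'$ converges exponentially fast as $t\to\pm\infty$. Each limit has
a semisimple zero eigenvalue and one further eigenvalue, which is negative at $+\infty$ and
positive at $-\infty$. By Gronwall's inequality, every solution of the variational equation
of $\xi$ is bounded, and its component transversal to $\cE$ tends to zero at both ends.
Hence $\tilde v\to0$ at both ends, and \eqref{ex3} gives
\[
\int_\R f(t)\,e^{-\ii t/\imag\zeta}\,dt=0 .
\]

4. The charges and $y$ are coordinates on the manifold, so we may prescribe the variation
$(1,0,0)$ of $(q_1,q_2,y)$ at $t=0$. Then $f$ is independent of $b$, it decays
exponentially, and $f(0)=\kappa^2$. Its Fourier transform is analytic and, letting $b$
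vary, vanishes on a half-line. So $f\equiv0$, a contradiction.

\section{Concluding remarks}
\label{sec-con}

The TBWP is now characterized for all passive circuits with one memristor, for all
reciprocal passive circuits, and for arbitrary circuits of defect at most one. For larger
defect, conditions (A) and (B) remain necessary, but Example 2 shows that no condition on
the linearizations along $\cE$ can decide the question in general. At a singular
equilibrium, our results describe the dynamics on the invariant manifold and the spectrum
at nearby equilibria. They do not describe how solutions off that manifold meet the
singular set. Theorem \ref{th-slow} makes no assumption on the finite eigenvalues, so it
is also available for other local bifurcations at such equilibria.

\section*{Appendix: cycles, cuts and normal trees}

The following facts are standard; see \cite{Bo,B,B2}. Let $B$ and $Q$ be reduced loop and
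cutset matrices of a digraph. The cycle space $\ker Q$ and the cut space $\ker B$ are
orthogonal complements. We identify an oriented loop or cutset with its signed incidence
vector. The cycles supported on a set of branches are spanned by the loops contained in
that set, and likewise for cuts and cutsets.

Contract a set $K_1$ of branches and delete a disjoint set $K_2$. The cycles of the new
digraph are the restrictions of the cycles which vanish on $K_2$. Its cuts are the
restrictions of the cuts which vanish on $K_1$.

In a connected circuit without sources, a \emph{normal tree} is obtained by adding
branches greedily: first capacitors, then resistors and memristors, and finally inductors.
The fundamental loop of a cotree capacitor contains only capacitors, and the fundamental
cutset of a tree inductor contains only inductors. The tree capacitors and the cotree
inductors number $n$ in all.

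\end{document}
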